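\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sing}{\operatorname{singsupp}}

\title[Gevrey singularities and the open mapping property]{Propagation of Gevrey singularities, hypoellipticity and the open mapping property on hypo-analytic structures}
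\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a propagation theorem for the analytic, Gevrey and smooth singularities of solutions of the non-homogeneous system associated with a smooth hypo-analytic structure of any corank. Its only hypothesis is an inequality on the Levi form. We use it to characterize hypoellipticity, in all these classes, for CR structures of any codimension whose semidefinite Levi forms have kernel of dimension at most one: it holds if and only if all nonconstant solutions are open maps. We then show that in general this open mapping property does not even imply hypocomplexity. The counterexamples are a polynomial structure of corank three and a real-algebraic hypersurface of $\C^6$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of N. Hanges and F. Treves from 1983 \cite{HT} says that a solution of a hypo-analytic structure which is hypo-analytic at one point of a connected elliptic submanifold is hypo-analytic at all of them. In 2020 N. Braun Rodrigues \cite{BR1} asked what remains of this for Gevrey regularity and for the non-homogeneous system $\mathbb{L}u=f$. He characterized Gevrey vectors by the FBI transform, and obtained propagation along certain fibers of real-analytic tube structures.

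Behind this lies an older problem, recalled in \cite{BR2}: to decide when the system is hypoelliptic, in the analytic, Gevrey or smooth sense. In corank one, and for tubes, there is a simple answer in the analytic case. The structure is hypocomplex (all solutions are hypo-analytic) exactly when its nonconstant solutions are open maps \cite{BT1,BT2,Tr}. For real-analytic tubes of corank one, openness also gives smooth and Gevrey hypoellipticity \cite{Ma,CCP}, and \cite{BCP} has a partial result without the tube assumption. An example of H.-M. Maire \cite{Ma} shows that a hypocomplex structure need not be hypoelliptic. That example leaves open whether openness characterizes hypocomplexity. For the closely related strong maximum principle on hypersurfaces see \cite{Be}.

Our first result (Theorems \ref{thm:micro} and \ref{thm:prop}) holds on every smooth structure, for every $1\le s\le\infty$. Suppose that the Levi form, evaluated on a section $\LL$, is bounded above by a multiple of the negative part of its least eigenvalue, up to a multiple of the symbol of the system. Then, whenever $\mathbb{L}u$ is Gevrey-$s$, the Gevrey-$s$ singularities of $u$ propagate along $\Re\LL$ and $\Im\LL$. When all sections have this property, the full Hanges--Treves theorem holds in every class, and hypoellipticity is equivalent to minimality. No analyticity, symmetry, foliation or finite type condition is assumed.

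The second result (Theorem \ref{thm:hypo}) solves the hypoellipticity problem for smooth CR structures, of any codimension, whose semidefinite Levi forms have kernel of dimension at most one. This class contains every hypersurface of $\C^3$ with nowhere vanishing Levi form. In it, all the notions of hypoellipticity coincide with hypocomplexity, with the open mapping property, and with an explicit geometric condition. The bound on the kernel is sharp.

The third result (Theorem \ref{thm:ex}) is that in general openness does not imply hypocomplexity, even for real-analytic structures. For the first integrals
\[
z_1,\qquad z_2,\qquad x+i\Big(\Re\tau^{19}+|z_1-\tau^5|^2+|z_2-\tau^6|^2+(2+\kappa)(|z|^2+|\tau|^2)^{10}\Big),
\]
near the origin of $\C^2_z\times\C_\tau\times\R_x\times\R_\kappa$, every nonconstant continuous solution is open at every point. Yet there are solutions that are not smooth, and solutions of each exact Gevrey order $s>1$. The reason for openness is that $19$ is not a sum of fives and sixes. We do not obtain a criterion for hypoellipticity of arbitrary structures, and we do not decide whether such an example exists in corank two.

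Let us mention the closest earlier work. Propagation of smooth singularities along a foliation by complex curves goes back to Duistermaat and H\"ormander \cite{DH}. Smooth hypoellipticity of essentially pseudoconcave CR manifolds of finite type follows from the subelliptic estimates of \cite{HN,AHNP}, and Nacinovich and Porten \cite{NP} deduced holomorphic extension from it. Theorem \ref{thm:hypo} is related to Tr\'epreau's theorem \cite{Tp} on analytic hypoellipticity of analytic operators of principal type. Our example rests on the absence of peak functions. Smooth pseudoconvex domains with a non-peak point and no analytic disc in the boundary were found by Yu \cite{Yu}, and the recent preprint \cite{Pk} gives real-algebraic ones of finite type in $\C^n$, $n\ge4$. Such boundaries have peak points elsewhere, so they lack the open mapping property. We do not use these constructions. Our main tools are a weighted FBI transform in the manner of Sj\"ostrand \cite{Sj}, and Bony's invariance lemma \cite{Bo}.

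Section 2 fixes the notation. Section 3 describes the singular support by an FBI transform. Section 4 contains the propagation theorem, Section 5 the characterization of hypoellipticity, and Section 6 the counterexamples.

\section{Preliminaries}

\subsection{Hypo-analytic structures and Gevrey vectors}
We follow \cite{Tr,BR1}. Let $\V$ be a smooth locally integrable structure of rank $n\geq1$ and corank $m$. Near any point there are coordinates $(x,t)\in U=V\times W\subset\R^m\times\R^n$, with $V$ and $W$ balls, and first integrals
\[
Z(x,t)=x+i\phi(x,t),
\]
where $\phi$ is real, smooth near $\overline U$, and $\|\phi_x\|\le1/4$. The commuting vector fields $\LL_j$, $\MM_k$ form the frame dual to $\dd t_j$, $\dd Z_k$, and the $\LL_j$ span $\V$. We fix this chart and an open set $\Omega\subset U$.

For $1\le s<\infty$, $\G^s(\Omega)$ is the space of Gevrey-$s$ vectors: the smooth functions $u$ such that, on each compact set,
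\[
|\LL^\alpha\MM^\beta u|\le C^{|\alpha|+|\beta|+1}\alpha!^s\beta!^s .
\]
We put $\G^\infty=\mathcal{C}^\infty$. In a real-analytic chart these are the usual classes. So for $s=\infty$, or for real-analytic structures, our results do not depend on the chart and hold on manifolds.

We write $\mathbb{L}u\in\G^s$ if all $\LL_ju\in\G^s$. Such a distribution $u$ is locally a smooth function of $t$ with values in distributions in $x$ \cite[\S2.1]{BR1}. Its $\G^s$ singular support is $\sing_su$. We call $\V$ \emph{$\G^s$-hypoelliptic} in $\Omega$ if $\mathbb{L}u\in\G^s$ implies $u\in\G^s$ on every open subset of $\Omega$.

A \emph{solution} is a distribution with $\mathbb{L}u=0$. A solution is in $\G^1$ if and only if it is hypo-analytic, that is, locally a holomorphic function of $Z$ \cite{Tr}. The structure is \emph{hypocomplex} if all local solutions are hypo-analytic. It has the \emph{open mapping property} if, for every point $p$, each continuous solution $f$ defined near $p$ is either constant near $p$ or maps neighborhoods of $p$ onto neighborhoods of $f(p)$. The next fact is classical.

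\begin{lem}\label{lem:open}
A hypocomplex structure has the open mapping property.
\end{lem}

\begin{proof}
Suppose $f$ omits values $c_\ell\to f(p)$ on a compact neighborhood $K$ of $p$. Consider the Banach space of bounded continuous solutions in the interior of $K$. The functionals $g\mapsto\MM^\alpha g(p)$ are continuous on it, by the closed graph theorem. By Baire's theorem all the series $\sum\MM^\alpha g(p)z^\alpha/\alpha!$ converge in one ball. Taking $g=f$ and $g=1/(f-c_\ell)$, we see that the series of $f$ omits every $c_\ell$ in that ball. So it is constant.
\end{proof}

We shall use the Baouendi--Treves theorem \cite{BT1,Tr}: each neighborhood of $p$ contains a smaller one on which all continuous solutions in the first are uniform limits of polynomials in $Z$. We also use its consequence that a solution vanishing on a maximally real submanifold through $p$ vanishes near $p$.

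\subsection{The real structure bundle and the Levi form}
For $(x,t,\xi)\in U\times\R^m$ put
\[
\zeta={}^{\mathrm t}Z_x(x,t)^{-1}\xi,\qquad \theta=\Re(\zeta\cdot\dd Z),\qquad \sigma_j=\Im\Big(\zeta\cdot\frac{\partial Z}{\partial t_j}\Big).
\]
Then
\begin{equation}\label{eq:theta}
\zeta\cdot\dd Z=\theta+i\,\sigma\cdot\dd t,\qquad \langle\theta,\LL_j\rangle=-i\sigma_j .
\end{equation}
Thus $\theta$ identifies $\{\sigma=0\}$ with the characteristic set $\mathrm{T}^0$, the set of real covectors that annihilate $\V$.

The forms $\dd Z,\dd\zeta,\dd t$ are a coframe on $U\times\R^m$. Let $\HH_j$ be the complex vector field with
\[
\HH_jZ=0,\qquad \HH_j\zeta=0,\qquad \HH_jt_k=\delta_{jk}.
\]
It projects onto $\LL_j$, and $\HH_j\xi$ is linear in $\xi$. For $b\in\C^n$ put $\HH_b=\sum b_j\HH_j$. By \eqref{eq:theta}, $2i\sigma_k=\zeta\cdot\overline{\LL}_kZ$. Hence
\begin{equation}\label{eq:levi}
\Lv(b)\doteq\sum_{j,k}b_j\overline{b_k}\,\HH_j\sigma_k=\frac1{2i}\sum_{j,k}b_j\overline{b_k}\,\langle\theta,[\LL_j,\overline{\LL}_k]\rangle .
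\end{equation}
This Hermitian form is defined on all of $U\times\R^m$, and on $\mathrm T^0$ it is the Levi form. We denote its least eigenvalue by $\mu$, and put $\mu^-=\max(0,-\mu)$.

Write $\langle a\rangle^2=a\cdot a$ for $a\in\C^m$, and let $\omega=Z(x,t)-Z(y,t)$. Since $\zeta\cdot\omega=\xi\cdot(x-y)+O(|\xi||x-y|^2)$, there is $r_0>0$ such that
\begin{equation}\label{eq:wp}
\Re\big(i\zeta\cdot\omega-\tfrac12\langle\omega\rangle^2\big)\le-\tfrac14|x-y|^2,\qquad x,y\in V,\ t\in W,\ |\xi|<r_0 .
\end{equation}
We set
\[
X=\Omega\times\{0<|\xi|<r_0\},\qquad z=Z(x,t)-i\zeta,\qquad \Phi=\tfrac12\Re\langle\zeta\rangle^2 .
\]
If $r_0$ is small, $(z,t)\in\C^m\times\R^n$ are local coordinates on $X$. For a function $\psi$ on $X$, we denote by $\psi_z$, $\psi_t$ its derivatives in these coordinates, and by $\psi''$ the complex bilinear extension of its Hessian.

From $\zeta=i(z-Z)$ and \eqref{eq:theta} we get $\dd\Phi=\Re(i\zeta\cdot\dd z)+\sigma\cdot\dd t$. So $\Phi_z=i\zeta/2$, which $\HH_b$ annihilates. Since $\HH_bz=0$, the field $\overline{\HH_b}$ is $\bar b\cdot\partial_t$ plus a combination of the $\partial_{z_k}$. Therefore
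\begin{equation}\label{eq:Phi}
\Phi_t=\sigma,\qquad \Phi''(\HH_b,\overline{\HH_b})=\Lv(b).
\end{equation}

\section{An FBI characterization of the singular support}

Let $v$ be a smooth function of $t$ with values in $\mathcal{E}'(V)$. For $\lambda\ge1$ put
\[
T_\lambda v(z,t)=\int e^{-\lambda\langle z-Z(y,t)\rangle^2/2}\,v(y,t)\,\dd Z(y,t),\qquad \dd Z(y,t)=\det Z_x(y,t)\,\dd y .
\]
This function is entire in $z$, and integration by parts gives
\begin{equation}\label{eq:comm}
\partial_{z_k}T_\lambda v=T_\lambda\MM_kv,\qquad \partial_{t_j}T_\lambda v=T_\lambda\LL_jv .
\end{equation}
We regard it as a function on $X$. There the exponent equals $\lambda(\frac12\langle\zeta\rangle^2+i\zeta\cdot\omega-\frac12\langle\omega\rangle^2)$. So by \eqref{eq:wp}, $e^{-\lambda\Phi}T_\lambda v$ is locally bounded by a power of $\lambda$, and is exponentially small over the complement of the support of $v$.

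Fix $s$. Put $A=\lambda^{1/s}$ if $s<\infty$, and $A=\log\lambda$ if $s=\infty$. A family $g_\lambda$ is \emph{negligible} on a set if on that set
\[
|g_\lambda|\le e^{\lambda\Phi-cA}\qquad\text{for all large }\lambda ,
\]
for some $c>0$ when $s<\infty$, and for every $c>0$ when $s=\infty$.

\begin{lem}\label{lem:decay}
If $v$ is in $\G^s$ near $p$, then $T_\lambda v$ is negligible near each point of $X$ over $p$.
\end{lem}

\begin{proof}
Choose $k$ with $\zeta_k\ne0$ at the given point. Let $D\subset V$ be a small ball centered at its $x$-coordinate. Near the given point, $g=(z_k-Z_k(y,t))^{-1}$ is bounded for $y\in D$, and the contribution of $V\setminus D$ to $e^{-\lambda\Phi}T_\lambda v$ is exponentially small.

The kernel $E=e^{-\lambda\langle z-Z\rangle^2/2}$ satisfies $E=\lambda^{-1}g\MM_kE$. Put $v_0=v$ and $v_{j+1}=-\MM_k(gv_j)$. By Stokes' theorem,
\[
\int_DEv\,\dd Z=\lambda^{-N}\int_DEv_N\,\dd Z\pm\sum_{j<N}\lambda^{-j-1}\int_{\partial D}Egv_j\bigwedge_{l\ne k}\dd Z_l .
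\]
By \eqref{eq:wp}, $|E|\le e^{\lambda\Phi}$ on $D$ and $|E|\le e^{\lambda\Phi-c\lambda}$ on $\partial D$. This settles the case $s=\infty$.

Let $s<\infty$. Since $\MM_kg=g^2$, induction gives $v_j=\sum_{a\le j}c_{ja}g^{2j-a}\MM_k^av$ with $|c_{ja}|\le\binom ja(2j)^{j-a}$. So $|v_j|\le C(Cj^s)^j$. Let $N$ be the integer part of $(\lambda/eC)^{1/s}$. Then $\lambda^{-j}|v_j|\le Ce^{-j}$ for $j\le N$, and the lemma follows.
\end{proof}

\begin{defn}
Let $u\in\mathcal{D}'(\Omega)$ and $\mathbb{L}u\in\G^s$. We denote by $S=S_s(u)$ the set of $q\in X$ such that $T_\lambda(\chi u)$ is negligible on no neighborhood of $q$. Here $\chi(x)$ is a cutoff function with small support, equal to $1$ near the $x$-coordinate of $q$.
\end{defn}

The set $S$ is closed in $X$ and does not depend on the choice of $\chi$.

\begin{prop}\label{prop:char}
If $p\notin\sing_su$, then $S$ has no point over $p$. If $p\in\sing_su$, then for every $0<r<r_0$ the set $S$ has a point over $p$ with $r/2\le|\xi|\le r$.
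\end{prop}

\begin{proof}
The first statement is Lemma \ref{lem:decay}. For the second we use an inversion formula of the type introduced by G. Lebeau. Take $g\in\mathcal{C}_c^\infty(\{|\xi|<r\})$ equal to $1$ for $|\xi|\le r/2$, and set
\[
P_\lambda v(x,t)=\Big(\frac\lambda{2\pi}\Big)^m\int g(\xi)\,e^{-\lambda\langle\zeta\rangle^2/2}\,T_\lambda v(Z(x,t)-i\zeta,t)\,\dd\zeta,\qquad \dd\zeta=\frac{\dd\xi}{\det Z_x(x,t)} .
\]

We claim that $P_\lambda v\to v$ in $\mathcal{D}'(V)$ for each $t$. Let $\check g$ be the inverse Fourier transform of $g$, and $\eta=Z_x(x,t)^{-1}\omega$. The kernel of $P_\lambda$ is
\[
\lambda^m\,\check g(\lambda\eta)\,e^{-\lambda\langle\omega\rangle^2/2}\,\frac{\det Z_x(y,t)}{\det Z_x(x,t)} .
\]
Integrate it against a test function $f(x)$, and substitute $x=y+a/\lambda$. Then $\lambda\eta\to a$ and $\lambda\langle\omega\rangle^2\to0$, with all their $y$-derivatives, and these derivatives are $O(1+|a|^2)$. By the Paley--Wiener estimates and \eqref{eq:wp}, the integrand and its $y$-derivatives are $O((1+|a|)^{-N})$ for every $N$, uniformly in $\lambda$. So the integral tends to $f(y)\int\check g=f(y)$ in $\mathcal{C}^\infty$. This proves the claim.

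Next, $E=e^{\lambda(i\zeta\cdot\omega-\langle\omega\rangle^2/2)}$ satisfies
\[
\partial_\lambda(\lambda^mE)=\lambda^{m-1}\operatorname{div}_\zeta\Big(\zeta E+\frac1{2\lambda}\partial_\zeta E\Big).
\]
One integration by parts in $\xi$ puts a derivative on $g$. With \eqref{eq:comm} we obtain
\begin{equation}\label{eq:dP}
|\partial_\lambda P_\lambda\MM^\alpha v(x,t)|\le C\lambda^{m-1}\sup_{r/2\le|\xi|\le r}\ \max_{|\beta|\le1}\ e^{-\lambda\Phi}\,|\partial_z^{\alpha+\beta}T_\lambda v| .
\end{equation}

Suppose that $S$ misses the annulus over $p$, and take $v=\chi u$. By compactness, $T_\lambda v$ is negligible on a neighborhood of that annulus. Let $s<\infty$. As $\Phi$ is Lipschitz, Cauchy's inequalities on polydiscs of radius $c'\lambda^{1/s-1}$, with $c'$ small, bound the right side of \eqref{eq:dP} near $p$ by
\[
C^{|\alpha|+1}\alpha!\,\lambda^{m+|\alpha|(1-1/s)}e^{-c\lambda^{1/s}/2}.
\]
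The integral of this over $\lambda\ge1$ is at most $C^{|\alpha|+1}\alpha!^s$, with a new $C$. Also $|P_1\MM^\alpha v|\le C^{|\alpha|+1}\alpha!$. So $P_\lambda\MM^\alpha v$ converges uniformly on a fixed neighborhood of $p$. There $\MM^\alpha u$ is continuous and bounded by $C^{|\alpha|+1}\alpha!^s$. For $s=\infty$, polydiscs of radius $c'/\lambda$ show that each $\MM^\alpha u$ is continuous there. Derivatives that contain some $\LL_j$ are controlled by the hypothesis $\mathbb{L}u\in\G^s$. Hence $p\notin\sing_su$.
\end{proof}

\section{Propagation of singularities}

In this section $1\le s\le\infty$, $u\in\mathcal{D}'(\Omega)$, $\mathbb{L}u\in\G^s$ and $S=S_s(u)$. The conclusion of the next lemma does not involve $s$. This is why all the classes will behave alike.

\begin{lem}\label{lem:touch}
Let $q\in S$, and let $B\subset X$ be a small closed coordinate ball centered at $q$. Let $\psi\in\mathcal{C}^\infty(B)$ be real, with $\psi(q)=0$ and $\psi>0$ on $S\cap\partial B$. Then there are numbers $h_\ell\to0^+$ and points $q_\ell\in B$ at which
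\begin{equation}\label{eq:touch}
\sigma+h_\ell\psi_t=o(h_\ell),\qquad \Lv(b)+h_\ell\,\psi''(\HH_b,\overline{\HH_b})\ge-o(h_\ell)|b|^2\quad\forall b\in\C^n .
\end{equation}
\end{lem}

\begin{proof}
Write $T=T_\lambda(\chi u)$, with $\chi=1$ near the projection of $B$. Choose $a>0$ so that $K=\partial B\cap\{\psi\le3a\}$ misses $S$. There is $k$ such that $|T|+|T_z|\le\lambda^ke^{\lambda\Phi}$ on $B$ for large $\lambda$. The family $T$ is negligible on $K$. By \eqref{eq:comm} and Lemma \ref{lem:decay}, $T_t$, $T_{tt}$ and $T_{tz}$ are negligible on $B$. Let $c$ be a constant valid in these four bounds.

We choose $\epsilon>0$ with $4\epsilon(3a+\sup|\psi|)\le c$, and such that for arbitrarily large $\lambda$
\[
\sup_{B\cap\{\psi<a\}}|T|e^{-\lambda\Phi}\ge e^{-\epsilon aA},\qquad \lambda^k<e^{\epsilon aA}.
\]
This is possible because $q\in S$. If $s<\infty$, every small $\epsilon$ works. If $s=\infty$, we first take $\epsilon$ large and then $c$ larger.

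For these $\lambda$ consider the upper semicontinuous function
\[
F=\log|T|-\lambda\Phi-\epsilon A\psi .
\]
We have $\max_BF\ge-2\epsilon aA$. On the other hand $F<-2\epsilon aA$ both on $K$ and on $\partial B\setminus K$. So $F$ attains its maximum at an interior point, and there $|T|\ge e^{\lambda\Phi-cA/4}$. Since $T$ is holomorphic in $z$ and $\HH_bz=0$,
\[
(\log|T|)''(\HH_b,\overline{\HH_b})=\Re\sum_jb_j\,\overline{\HH_b}\Big(\frac{T_{t_j}}T\Big).
\]
At the maximum point this is $O(\lambda^ke^{-cA/2})|b|^2=o(1)|b|^2$. Likewise $(\log|T|)_t=o(1)$.

At that point $F_t=0$ and $F''(\HH_b,\overline{\HH_b})\le0$. Divide by $\lambda$ and use \eqref{eq:Phi}. Since $\epsilon A\to\infty$, we get \eqref{eq:touch} with $h=\epsilon A/\lambda$. If $s>1$, then $h\to0$. If $s=1$, then $h=\epsilon$; we let $\epsilon\to0$ and take $\lambda$ large enough for each $\epsilon$.
\end{proof}

Take for $\psi$ the squared distance to $q$, and shrink $B$. We obtain
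\begin{equation}\label{eq:Ssub}
\sigma=0\quad\text{and}\quad\Lv\ge0\qquad\text{on }S .
\end{equation}

We recall Bony's lemma \cite{Bo}. Let $F$ be a closed subset of a manifold and $R$ a smooth real vector field. Suppose that $R\rho(q)=0$ whenever $\rho$ is smooth and real and $\rho|_F$ has a strict local maximum at $q\in F$. Then every integral curve of $R$ that meets $F$ is contained in $F$.

\begin{thm}\label{thm:micro}
Let $O\subset X$ be open, and let $b:O\to\C^n$ be smooth. Suppose that, locally in $O$,
\begin{equation}\label{eq:bal}
\Lv(b)\le C\,(\mu^-+|\sigma|).
\end{equation}
Then $S\cap O$ is invariant under the flows of $\Re\HH_b$ and $\Im\HH_b$ in $O$.
\end{thm}

\begin{proof}
Let $\rho|_S$ have a strict local maximum at $q\in S\cap O$, with $\rho(q)=0$. By Bony's lemma it suffices to show that $\HH_b\rho(q)=0$. Suppose instead that $|\HH_b\rho|\ge d>0$ near $q$.

Given $N>0$, apply Lemma \ref{lem:touch} to $\psi=-\rho-N\rho^2$, on a ball so small that $N|\rho|\le1/2$. On this ball $|\psi_t|\le C_1$ and
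\[
\psi''(\HH_{b'},\overline{\HH_{b'}})\le C_1|b'|^2-2N|\HH_{b'}\rho|^2\qquad\forall b'\in\C^n .
\]
Here and below the constants $C_j$ do not depend on $N$. By \eqref{eq:touch}, $\mu^-+|\sigma|\le C_2h_\ell$ at $q_\ell$ for large $\ell$. By \eqref{eq:bal}, $\Lv(b)\le C_3h_\ell$ there. Now \eqref{eq:touch}, applied to $b(q_\ell)$, gives $2Nd^2\le C_4$. This is false for large $N$.
\end{proof}

\begin{defn}
A smooth section $\LL=\sum b_j(x,t)\LL_j$ is \emph{balanced} if \eqref{eq:bal} holds for all $\xi$, locally uniformly in $\Omega$. The structure is balanced if all its sections are.
\end{defn}

\begin{rmk}
By \eqref{eq:theta} and \eqref{eq:levi}, $\Lv(b)=\frac1{2i}\langle\theta,[\LL,\overline\LL]\rangle+O(|\sigma|)$. So finitely many sections $\LL^{(j)}$ are all balanced if $\sum_j[\LL^{(j)},\overline{\LL^{(j)}}]$ is the sum of a section of $\V$ and a section of $\overline\V$. This covers real sections, sections tangent to a foliation by complex curves, and the essentially pseudoconcave structures of \cite{HN}.

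If $\V$ is CR, that is, $\V\cap\overline\V=0$, the linear map $\xi\mapsto\sigma$ is onto. It is then enough to check \eqref{eq:bal} on $\mathrm T^0$. So a CR structure is balanced when the largest eigenvalue of its Levi form is at most $C\mu^-$.
\end{rmk}

The \emph{orbit} of $p$ is the set of points $g(p)$, where $g$ is a composition of flows of real parts of sections of $\V$. By Sussmann's theorem \cite{Su} it is an immersed submanifold. Its tangent space at $p$ is spanned by the pull-backs of the spaces $\Re\V_{g(p)}$ under these maps $g$. A connected elliptic submanifold lies in a single orbit.

\begin{thm}\label{thm:prop}
Let $1\le s\le\infty$, $u\in\mathcal{D}'(\Omega)$ and $\mathbb{L}u\in\G^s(\Omega)$.
\begin{enumerate}
\item If $\LL$ is balanced, then $\sing_su$ is invariant under the flows of $\Re\LL$ and $\Im\LL$.
\item If $\V$ is balanced, then $\sing_su$ is a union of orbits, none of which is open. In particular, a connected elliptic submanifold is either contained in $\sing_su$ or disjoint from it.
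\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{prop:char}, $\sing_su$ is the projection of $S$. The fields $\Re\HH_b$, $\Im\HH_b$ project onto $\Re\LL$, $\Im\LL$. By Theorem \ref{thm:micro}, the set of times at which an integral curve lies in $\sing_su$ is open. It is also closed.

(2) It remains to exclude open orbits. By \eqref{eq:Ssub} and \eqref{eq:bal}, $\Lv=0$ on $S$, so $\HH_j\sigma=0$ there. Let $Y$ be a real vector field on $\Omega$. By \eqref{eq:theta}, $\langle\theta,Y\rangle=\zeta\cdot YZ-i\sigma\cdot Yt$. Hence
\[
\HH_b\langle\theta,Y\rangle=\zeta\cdot\LL YZ=\langle\theta,[\LL,Y]\rangle\qquad\text{on }S .
\]
The real part of this identity says that, along an integral curve of $\Re\HH_b$ in $S$, the covector $\theta$ is transported by the flow of $\Re\LL$.

Suppose the orbit of $p\in\sing_su$ is open. Then the pull-backs of $\Re\V$ under finitely many maps $g$ span $\mathrm T_p\Omega$. By Proposition \ref{prop:char} there are points $q\in S$ over $p$ with $|\xi|$ arbitrarily small. The lifted flows are linear in $\xi$, so we can choose $q$ such that the finitely many lifted paths starting at $q$ stay in $X$. They then stay in $S\subset\mathrm T^0$. So $\theta(q)$ annihilates $\mathrm T_p\Omega$, which contradicts $\xi\ne0$.
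\end{proof}

The structure is \emph{minimal} in $\Omega$ if $\V$ is tangent to no submanifold of $\Omega$ of positive codimension.

\begin{cor}
Let $\V$ be balanced and $1\le s\le\infty$. Then $\V$ is $\G^s$-hypoelliptic in $\Omega$ if and only if it is minimal in $\Omega$.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:prop}(2), applied on open subsets of $\Omega$. Necessity is the argument of Baouendi and Rothschild \cite{BaR}. Let $\V$ be tangent to the submanifold $\{\rho_1=\dots=\rho_d=0\}$. Along it, locally, $\dd\rho_1\wedge\dots\wedge\dd\rho_d\wedge\dd Z_I=a\,\dd Z_1\wedge\dots\wedge\dd Z_m$ with $a\ne0$, for some set $I$ of $m-d$ indices. The current $a\,\delta(\rho)\,\dd Z_1\wedge\dots\wedge\dd Z_m$ is therefore closed. So $a\,\delta(\rho)$ is a solution, and it is not smooth.
\end{proof}

\section{Hypoellipticity of the non-homogeneous system}

In this section $\V$ is CR, so that $Z$ is an immersion. A \emph{complex curve} in $\Omega$ is a surface which $Z$ maps locally onto a complex curve. We shall now apply Theorem \ref{thm:micro} with $b$ depending on $\xi$. The structure is not assumed to be balanced.

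\begin{thm}\label{thm:hypo}
Let $\V$ be CR. Suppose that the Levi form has kernel of dimension at most one at each point of $\mathrm T^0\setminus0$ where it is semidefinite. Then the following are equivalent in $\Omega$.
\begin{enumerate}
\item $\V$ is $\G^s$-hypoelliptic for every $1\le s\le\infty$.
\item $\V$ is $\G^s$-hypoelliptic for some $1\le s\le\infty$.
\item $\V$ is hypocomplex.
\item $\V$ has the open mapping property.
\item At no point $p$ is there a hypo-analytic germ $h$ with $h(p)=0$, $\dd h(p)\ne0$ and $\Im h\ge0$.
\item The Levi form is nowhere definite on $\mathrm T^0$, and no complex curve carries a nowhere vanishing section $\theta=\zeta\cdot\dd Z$ of $\mathrm T^0$ with $\zeta$ holomorphic and $\Lv\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2) and (3), and (4) implies (5). Lemma \ref{lem:open} gives $(3)\Rightarrow(4)$.

$(2)\Rightarrow(5)$. If $h$ is such a germ, then $\sqrt h=\lim_{\epsilon\to0^+}\sqrt{h+i\epsilon}$ is a continuous solution. It is not $\mathcal{C}^1$, since $\dd h(p)\ne0$.

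$(5)\Rightarrow(6)$. Let $\Sigma$ be a curve with a section $\theta$ as in (6), and let $p\in\Sigma$. Choose holomorphic coordinates $w=(w_1,w')$ centered at $Z(p)$ in which $Z(\Sigma)$ is the $w_1$-axis. Then $\theta=\sum a_k(w_1)\dd w_k$ with $a_k$ holomorphic. Since $\mathrm T\Sigma\subset\Re\V$, we have $a_1=0$. Put $h_0=\sum_{k\ge2}a_k(w_1)w_k$. On $\Sigma$ we have $h_0=0$ and $\dd h_0=\theta$, which is real. So $\Im h_0$ vanishes to second order on $\Sigma$.

The Hessian $Q$ of $\Im h_0$ at $p$ is thus a quadratic form on $\mathrm T_p\Omega/\mathrm T_p\Sigma$. After a linear change of $w'$, the map $\dd w'$ identifies this space with $\C^{n-1}\times\R^{m-n}$, and the first factor with $\Re\V_p/\mathrm T_p\Sigma$. For a section $\LL$ we have
\[
Q(\LL,\overline\LL)=\LL\overline\LL\,\Im h_0(p)=\frac1{2i}\langle\theta,[\LL,\overline\LL]\rangle .
\]
So the Levi form vanishes in the direction of $\Sigma$, which must then be its whole kernel. Hence the Hermitian part of $Q$ on $\C^{n-1}$ is positive definite. The remaining terms of $Q$ are the imaginary part of a holomorphic quadratic form in $w'$, and so is the sum of the squares of the real coordinates. Thus there is a holomorphic quadratic form $P(w')$ such that $\Im(h_0+P)$ has positive definite Hessian transversally to $\Sigma$. This function still vanishes to second order on $\Sigma$, so it is nonnegative near $p$. Then $h=h_0+P$ contradicts (5).

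If the Levi form is definite at some covector over $p$, we may assume it is positive. The same construction then applies with $\Sigma=\{p\}$ and $w'=w$.

$(6)\Rightarrow(1)$. Suppose that $\mathbb{L}u\in\G^s$ on some open subset, and that $q\in S=S_s(u)$. By (6), $\mu\le0$ on $\{\sigma=0\}$. By \eqref{eq:Ssub}, $\mu=0$ on $S$, and by hypothesis this eigenvalue is simple at $q$. So near $q$ the function $\mu$ is smooth and has a smooth unit eigenvector $b$. With $\HH=\HH_b$ this means
\[
\HH\sigma=\mu b,\qquad \Lv(b)=\mu .
\]
The $\dd\sigma_j$ are independent, because $\V$ is CR. Hence $\mu\le C|\sigma|$ near $q$, and $\dd\mu$ is a combination of the $\dd\sigma_j$ at points of $S$. In particular $\HH\sigma=0$ and $\HH\mu=0$ on $S$. By Theorem \ref{thm:micro}, the orbit $N$ of $q$ under $\Re\HH$ and $\Im\HH$, in a small neighborhood of $q$, lies in $S$. These two fields are independent, since their projections are.

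We claim that $\dim N=2$. Consider the closed form
\[
\varpi=\sum\dd\zeta_k\wedge\dd Z_k=\dd\theta+i\sum\dd\sigma_j\wedge\dd t_j .
\]
Its kernel is spanned by the $\HH_j$, so its Lie derivative along $\HH$ vanishes. Since $\overline\HH$ is in the kernel of $\overline\varpi$,
\[
\iota_{\overline\HH}\varpi=2i\,\bar b\cdot(\mu\,\dd t-\dd\sigma).
\]
Take the Lie derivative along $\HH$, and put $Y=[\HH,\overline\HH]$. We get
\[
\iota_Y\varpi=2i\Big((\HH\bar b)\cdot(\mu\,\dd t-\dd\sigma)+(\HH\mu)\,\bar b\cdot\dd t-\dd\mu\Big).
\]
At a point of $N$ the right side equals $c\cdot\dd\sigma$ for some $c\in\C^n$. Evaluating on $\HH_j$ gives $\sum_kc_k\HH_j\sigma_k=0$ for all $j$. As the Levi form has a one-dimensional kernel, $c$ is a multiple of $\bar b$. So $\iota_Y\varpi$ is a multiple of $\iota_{\overline\HH}\varpi$, and $Y=a\overline\HH+\HH_{b'}$ for some $a\in\C$, $b'\in\C^n$. The fields $Y$ and $\overline\HH$ are tangent to $N\subset\{\sigma=0\}$. Hence $\HH_{b'}\sigma=0$, and $b'$ is a multiple of $b$. Thus $\HH$ and $\overline\HH$ span an involutive bundle on $N$, and the claim follows from the Frobenius theorem.

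Near $q$, the surface $N$ projects diffeomorphically onto a surface $\Sigma\subset\Omega$. Since $\HH Z=0$ and $\HH\zeta=0$, $\Sigma$ is a complex curve and $\zeta$ is holomorphic on it. By \eqref{eq:Ssub} this contradicts (6). So $S$ is empty, and $u\in\G^s$ by Proposition \ref{prop:char}.
\end{proof}

\begin{rmk}
The bound on the kernel cannot be raised to two. Consider the tube hypersurface $y_3=y_1^3+y_1^4y_2$ of $\C^3$, where $y=\Im z$. No function $y_1^3+y_1^4y_2+a_1y_1+a_2y_2$ has a local extremum, so the hypersurface is hypocomplex by \cite{BT2}. On functions independent of $\Re z_2$, its CR system is Maire's system \cite{Ma}, up to a linear change of variables. That system is not $\mathcal{C}^\infty$-hypoelliptic.
\end{rmk}

\section{Examples: openness does not imply hypocomplexity}

From now on $z=(z_1,z_2)\in\C^2$, $\tau\in\C$ and $x,\kappa\in\R$. Put $\gamma(\tau)=(\tau^5,\tau^6)$ and
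\[
\varphi_0(z,\tau)=\Re\tau^{19}+|z-\gamma(\tau)|^2,\qquad \varphi=\varphi_0+(2+\kappa)(|z|^2+|\tau|^2)^{10}.
\]
Our first example is the structure of corank three with first integrals $Z=(z,w)$, $w=x+i\varphi$, on
\[
\Omega=\{|z|<\delta,\ |\tau|<\delta,\ x\in\R,\ |\kappa|<1\}\subset\R^8 .
\]
The second is the real-algebraic hypersurface $M$ of $\C^2_z\times\C^2_a\times\C_\beta\times\C_w$ given by
\[
\Im w=\varphi_0(z,a_1\overline{a_2})+(2-|\beta|^2)(|z|^2+|a|^2)^{20},\qquad |z|<\delta,\ |a|<\delta,\ |\beta|<1 .
\]
Let $E$ be the set $\{z=0,\ \tau=0\}$ in the first case, and $\{z=0,\ a=0\}$ in the second. In both cases $w=x$ is real on $E$.

\begin{thm}\label{thm:ex}
For small $\delta$, both structures have the open mapping property, but neither is hypocomplex at any point of $E$. More precisely, each of them has:
\begin{enumerate}
\item a continuous solution $u$ with $\sing_\infty u=E$;
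\item for every $1<s<\infty$, a solution $u\in\G^s$ with $\sing_{s'}u=E$ for all $1\le s'<s$.
\end{enumerate}
\end{thm}

Before the proof we construct a plurisubharmonic barrier.

\begin{lem}\label{lem:barrier}
There is a continuous plurisubharmonic function $\psi$ on $\C^2$ such that $\psi(0)=0$ and
\[
\psi(z)\le\varphi_0(z,\tau)+|\tau|^{20}\qquad\text{for all }(z,\tau)\text{ near the origin}.
\]
\end{lem}

\begin{proof}
Give $z_1,z_2$ the weights $5,6$, and put $Y=(z_1^6,z_2^5)$. Take a real $\chi\in\mathcal{C}_c^\infty(\C\setminus0)$ equal to $1$ near $1$, and set
\[
\psi_0=\chi(Y_2/Y_1)\,\Re\big((z_2/z_1)^{19}\big),\qquad \psi_1=|Y_1-Y_2|^{1/2}\,|Y|^{2/15},
\]
with $\psi_0=0$ where $z_1z_2=0$. Both functions are continuous and homogeneous of weight $19$. On $\C^2\setminus0$, $\psi_0$ is smooth, and it is pluriharmonic outside $\Gamma=\{Y_2/Y_1\in\operatorname{supp}\dd\chi\}$. The set $\Gamma$ is compact modulo dilations, and $z_1z_2(Y_1-Y_2)\ne0$ on it.

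The function $\log\psi_1$ is plurisubharmonic, hence so is $\psi_1$. Near $\Gamma$ we may use $Y$ as local coordinates. There the Levi form of $\log\psi_1$ vanishes only in the radial direction, and $\partial\log\psi_1\ne0$ in that direction. So $\psi_1$ is strictly plurisubharmonic on $\Gamma$. By homogeneity, $\psi=\psi_0+C_0\psi_1$ is plurisubharmonic on $\C^2\setminus0$ for large $C_0$. Being continuous, it is plurisubharmonic on $\C^2$.

Let $d=|z-\gamma(\tau)|$, and fix a small $\epsilon_0>0$. Suppose first that $d<\epsilon_0|\tau|^6$. Then $(z_1/\tau^5,z_2/\tau^6)$ is within $d/|\tau|^6$ of $(1,1)$, and $\chi(Y_2/Y_1)=1$. By homogeneity and Young's inequality,
\[
\psi(z)-\Re\tau^{19}\le C|\tau|^{19}\big(d/|\tau|^6\big)^{1/2}=C|\tau|^{16}d^{1/2}\le d^2+C'|\tau|^{64/3}\le d^2+|\tau|^{20}.
\]
Suppose next that $d\ge\epsilon_0|\tau|^6$. Then $|\tau|\le Cd^{1/6}$, $|z_1|\le Cd^{5/6}$ and $|z_2|\le Cd$. So $|\psi(z)|+|\tau|^{19}\le Cd^{19/6}\le d^2$.
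\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Away from $E$.} In the first example $\partial\varphi/\partial\kappa\ne0$ off $E$, so the structure is elliptic there. In the second, the Levi form is positive in the $z_1$ direction and, off $E$, negative in the $\beta$ direction. So both structures are hypocomplex off $E$ (see \cite{BCT}), and Lemma \ref{lem:open} applies there.

\smallskip
\emph{Singular solutions.} By the Ohsawa--Takegoshi theorem \cite{OT}, for each $\lambda>0$ there is a holomorphic function $v_\lambda$ on the unit ball of $\C^2$ with
\[
v_\lambda(0)=1,\qquad\int|v_\lambda|^2e^{-2\lambda\psi}\le C,
\]
where $C$ does not depend on $\lambda$. Put $U_\lambda(z,w)=v_\lambda(z)e^{i\lambda w}$. Let $(z,w)$ be the values of these first integrals at a point of $\Omega$ or of $M$. Since $\varphi_0$ is Lipschitz in $z$, Lemma \ref{lem:barrier} gives $\psi(z')\le\Im w+C|z'-z|$ for $z'$ near $z$. The mean value inequality and Cauchy's inequalities then give, for all small $\rho>0$,
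\[
|\partial^\alpha U_\lambda(z,w)|\le C\alpha!\,\rho^{-|\alpha|-2}e^{C\lambda\rho}.
\]
Let $\lambda$ run through the powers of $2$.

Taking $\rho=c\lambda^{1/s-1}$ with $c$ small, we see that $\sum e^{-\lambda^{1/s}}U_\lambda$ is a solution in $\G^s$. On $E$ it equals $\sum e^{-\lambda^{1/s}}e^{i\lambda x}$. The $k$-th derivative of this series at $x=0$ has modulus at least $(k^s/2e)^k$. So the solution is not in $\G^{s'}$ there if $s'<s$.

Taking $\rho=c/\lambda$, we see that $\sum\lambda^{-5/2}U_\lambda$ is a continuous solution. On $E$ its second derivative in $x$ is $-\sum\lambda^{-1/2}e^{i\lambda x}$. This is not Lipschitz at $0$, because $\sum\lambda^{-1/2}(1-\cos\lambda x)\ge c|x|^{1/2}$ for small $x$.

Translating $x$ by a dyadic rational multiple of $2\pi$ changes either series by a trigonometric polynomial. So in both cases the singular support is all of $E$.

\smallskip
\emph{Openness on $E$: first example.} Let $p\in E$. We may assume $x(p)=0$, and we freeze $\kappa=\kappa(p)$ in $\varphi$. Let $f$ be a continuous solution near $p$ that is not open at $p$. We may assume that $f(p)=0$, and that on a compact neighborhood $K$ of $p$ we have $|f|\le1/2$ and $f$ omits values $c_\ell\to0$. Each $1/(f-c_\ell)$ is a continuous solution in the interior of $K$. On a fixed smaller compact neighborhood $K'$, these functions and $f$ are uniform limits of polynomials in $Z$. For small $\epsilon>0$ consider the open set
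\[
D=\{(z,w):\ |z|<\epsilon,\ |w|<\epsilon,\ \Im w>\varphi(z,\tau)\text{ for some }|\tau|<\epsilon\}.
\]

This set lies in the polynomial hull of $Z(K')$. Indeed, fix a small $r>0$ and take $\epsilon\ll r^2$. For $(z,w)$ and $\tau$ as above, the open set $G=\{|z'|<r:\varphi(z',\tau)<\Im w\}$ contains $z$ and stays away from $|z'|=r$. So $\partial G\times\{w\}\subset Z(K')$, and the maximum principle applies.

The polynomials therefore converge uniformly on $\overline D$. We obtain an extension $\tilde f$ of $f$, continuous on $\overline D$ and holomorphic in $D$, with $|\tilde f|\le1/2$. It omits every $c_\ell$, because $1/(f-c_\ell)$ extends too. Let $D_0$ be the component of $D$ that contains the points $(0,iy)$, $0<y<\epsilon$. We claim that $\tilde f=0$ on $D_0$.

Suppose not. A nonconstant holomorphic function is open, so $\tilde f$ has no zero in $D_0$. For small $y>0$ consider the disc
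\[
\Delta_y(\tau)=\big(\tau^5,\ \tau^6,\ iy+i\tau^{19}\big),\qquad |\tau|<c\,y^{1/20}.
\]
Since $\varphi(\gamma(\tau),\tau)\le\Re\tau^{19}+C|\tau|^{20}$, it lies in $D_0$ if $c$ is small. The function $-\log(\tilde f\circ\Delta_y)$ is holomorphic on this disc and has positive real part. Near $\tau=0$ it equals $F\circ\Delta_y$, where $F$ is a branch of $-\log\tilde f$ near $(0,iy)$.

The equation $5j+6k=19$ has no solution in nonnegative integers. So the coefficient of $\tau^{19}$ in $F\circ\Delta_y$ is exactly $i\,\partial_wF(0,iy)$. By Carath\'eodory's inequality, a function $\sum a_k\tau^k$ with positive real part on $|\tau|<R$ satisfies $|a_k|\le2R^{-k}\Re a_0$ for $k\ge1$. Thus $g(y)=-\log|\tilde f(0,iy)|$ satisfies
\[
|g'(y)|\le C\,y^{-19/20}\,g(y).
\]
As $y^{-19/20}$ is integrable at $0$, the function $g$ stays bounded as $y\to0$. This contradicts $\tilde f(0,iy)\to f(p)=0$, and proves the claim.

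It follows that $f=0$ near $p$ on $\{\tau=0,\ \kappa=\kappa(p)\}$. This set contains a maximally real submanifold through $p$. Hence $f=0$ near $p$.

\smallskip
\emph{Openness on $E$: second example.} Let $p=(0,0,\beta_0,0)$, and let $f$, $c_\ell$, $K'$ be as before. Slicing in $z$ as above, we extend $f$ to a holomorphic function $\tilde f$ on a connected one-sided neighborhood $M^+$ of $p$. This neighborhood contains $(0,0,\beta_0,iy)$ for small $y>0$, and $\tilde f$ omits every $c_\ell$ on it. Now put
\[
\varphi(z,\tau)=\varphi_0(z,\tau)+(2-|\beta_0|^2)(|z|^2+2|\tau|)^{20}.
\]
Given $\tau$, choose $a$ with $a_1\overline{a_2}=\tau$ and $|a_1|=|a_2|$. If $\Im w=\varphi(z,\tau)$, the circle $(z,e^{i\vartheta}a,\beta_0,w)$ lies in $M$. It bounds an analytic disc centered at $(z,0,\beta_0,w)$. So the polynomial hull of $K'$ contains, in the slice $\{a=0,\ \beta=\beta_0\}$, the set $D$ defined by this new $\varphi$.

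The argument with the discs $\Delta_y$ applies unchanged, and gives $\tilde f(0,0,\beta_0,iy)=0$. As $\tilde f$ omits the $c_\ell$, it is not open on $M^+$, so it vanishes identically there. Hence $f=0$ near $p$.
\end{proof}

\end{document}
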